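# A short proof of the dynamical Tits alternative for tree almost automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilabert Vio proved that a group of almost automorphisms of a locally finite rooted tree either preserves a probability measure on the boundary or contains a ping-pong pair. We give a short, self-contained proof that uses no structure theory of almost automorphisms. If there is no invariant measure, the probability that a random walk fails to shrink a ball is a square-summable function of the ball. Two independent walks therefore shrink, between them, all sufficiently small balls, and this yields a ping-pong pair.

## 1. Introduction

Let $T$ be a locally finite rooted tree without leaves, and let $X=\partial T$ be the compact space of infinite paths from the root. Its metric is $d(x,y)=2^{-n}$, where $n$ is the first index at which $x$ and $y$ differ. A *ball* is the set $X_v$ of paths through a vertex $v$. These sets are clopen, and they are exactly the closed metric balls of positive radius. We regard balls as subsets of $X$. Different vertices may define the same ball, and a ball may be a single point.

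An *almost automorphism* is a homeomorphism $g$ of $X$ for which there are a partition of $X$ into balls $D_1,\dots,D_k$ and constants $\lambda_j>0$ such that $g$ multiplies distances in $D_j$ by $\lambda_j$. These maps form the group $\operatorname{AAut}(T)$.

Two homeomorphisms $h_1,h_2$ form a *ping-pong pair* if there are pairwise disjoint open sets $U_1,U_2,V_1,V_2\subseteq X$ with
$$h_i(X\setminus U_i)\subseteq V_i\qquad(i=1,2).$$

**Theorem A** (Gilabert Vio [GV1]). *Every subgroup $H\le\operatorname{AAut}(T)$ either preserves a Borel probability measure on $X$ or contains a ping-pong pair.*

Borel probability measures on $X$ are automatically regular. The two cases exclude each other, since an invariant measure would give mass at least $1$ to both $U_1\cup V_1$ and $U_2\cup V_2$.

### Previous work

Margulis [Ma] proved this alternative for groups of circle homeomorphisms, and Hurtado and Militon [HM] proved it for Thompson's group $V$. Malicet and Militon [MM] proved it for locally monotone homeomorphisms of compact subsets of $\mathbb R$. They use random walks, the entropy of stationary measures and an analysis of break points. Almost automorphisms need not be locally monotone.

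To my knowledge, the only earlier proof of Theorem A is the one in [GV1]. Before its final ping-pong step, it uses:

1. the existence of revealing tree pairs, due to Goffer and Lederle [GL], building on Salazar-Díaz [SD];
2. a description, derived from these, of the dynamics of a single almost automorphism;
3. the theorem of Le Boudec and Wesolek [LW] that a finitely generated group of elliptic almost automorphisms is relatively compact;
4. recurrence in compact groups and an iterated limit argument in the space of closed subsets of $X$.

The results in items 1 and 3 were published for Neretin groups, and [GV1] observes that their proofs extend to arbitrary trees.

### What is new

Section 2 proves Theorem A in full, without any of these four ingredients. Its tools are weak-\* compactness, the Cauchy–Schwarz inequality, a geometric series and elementary probability. The new step is Lemma 2. Unlike [GV1] and [MM], we never have to find a finite set of repelling points. It is enough to cover $X$ by two sets, each of which can be compressed towards a finite set.

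Section 3 contains complements that are not needed for Theorem A. We recover the two further results of [GV1], on finite orbits and equicontinuity. We also show that two long random words form a ping-pong pair with probability tending to $1$, which appears to be new for these groups.

Several ideas are borrowed. Looking for contracting elements along a random walk follows [MM], as does the final step of moving finite sets apart. Lemma 1 adapts the classical passage from spectral radius one to an invariant mean, which goes back to Kesten [Ke]. Bounding intersections of independent walks by the sum of squares of a Green function is also classical; see [La]. Property (B2) below is standard; compare Hughes [Hu].

## 2. Proof of Theorem A

We use only two facts about the countable family of balls.

**(B1)** For every $\varepsilon>0$, only finitely many balls have diameter at least $\varepsilon$, and $X$ is a finite union of balls of diameter less than $\varepsilon$.

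**(B2)** Each $g\in\operatorname{AAut}(T)$ maps all but finitely many balls onto balls.

Property (B1) holds because each level of $T$ is finite. For (B2), note that the sets $D_j$ and $gD_j$ are compact and open. So for all small enough $t>0$, uniformly in $j$ and $x\in D_j$, we have $\overline B(x,t)\subseteq D_j$ and $\overline B(gx,\lambda_jt)\subseteq gD_j$. Hence $g\overline B(x,t)=\overline B(gx,\lambda_jt)$. This applies to every ball of large enough level.

Assume that $H$ preserves no probability measure. The probability measures fixed by a given homeomorphism form a weak-\* compact set. Hence some finite set $S\subseteq H$ has no common invariant probability measure. We may assume that $S$ contains the identity.

Let $s_1,s_2,\dots$ be independent uniform elements of $S$. The *random walk* is the sequence $g_0=\mathrm{id}$, $g_n=s_n\cdots s_1$.

### Step 1. A spectral gap on small sets

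Let $\mathcal C$ be the set of all nonempty subsets of $X$, and let $\ell^2(\mathcal C)$ be the space of real square-summable functions on $\mathcal C$. Each $s\in S$ permutes $\mathcal C$. Put
$$(Mf)(C)=\frac1{|S|}\sum_{s\in S}f(sC).$$

**Lemma 1.** *There is $\delta\in(0,1)$ such that $\|Mf\|\le(1-\delta)\|f\|$ for every $f\in\ell^2(\mathcal C)$ supported on sets of diameter less than $\delta$.*

*Proof.* Otherwise there are unit vectors $f_k$, supported on sets of diameter less than $1/k$, such that
$$\|Mf_k\|^2=\frac1{|S|^2}\sum_{s,t\in S}\langle f_k\circ s,\,f_k\circ t\rangle\longrightarrow1 .$$
Each inner product is at most $1$, so each tends to $1$. Taking $t=\mathrm{id}$ gives $\|f_k-f_k\circ s\|\to0$ for every $s\in S$.

Choose a point $x_C$ in each $C\in\mathcal C$. Define probability measures $\mu_k$ on $X$ by $\mu_k(\psi)=\sum_C f_k(C)^2\,\psi(x_C)$. For $s\in S$ and continuous $\psi\colon X\to\mathbb R$,
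$$\mu_k(\psi\circ s)-\mu_k(\psi)=\sum_C f_k(C)^2\big[\psi(sx_C)-\psi(x_{sC})\big]+\sum_C\big[f_k(C)^2-f_k(sC)^2\big]\psi(x_{sC}).$$
The first sum tends to $0$ by uniform continuity of $\psi\circ s$, since $sx_C$ and $x_{sC}$ both lie in $sC$. By Cauchy–Schwarz, the second has absolute value at most $2\|\psi\|_\infty\|f_k-f_k\circ s\|$, which also tends to $0$. Thus any weak-\* limit point of $(\mu_k)$ is $S$-invariant, a contradiction. ∎

The operator $M$ preserves the space of functions supported on singletons. Applying Lemma 1 repeatedly, starting from the indicator function of the element $\{y\}\in\mathcal C$, gives
$$\mathbb P(g_nx=y)\le(1-\delta)^n\qquad(x,y\in X).\tag{1}$$
A union bound, with $n$ large, now shows:
$$\text{for all finite }A,A'\subseteq X\text{ there is }h\in H\text{ with }hA\cap A'=\emptyset.\tag{2}$$
(Statement (2) also follows from B. H. Neumann's lemma [Ne].)

### Step 2. Two walks shrink all small balls

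Say that a sequence $(g_n)$ *shrinks* a set $B$ if $\operatorname{diam}(g_nB)\to0$.

**Lemma 2.** *Let $(g_n)$ and $(g'_n)$ be independent copies of the random walk. Almost surely there is $\varepsilon>0$ such that every ball of diameter less than $\varepsilon$ is shrunk by at least one of them.*

*Proof.* Let $\mathcal B$ be the set of balls of diameter less than $\delta$. By (B1) and (B2), the set of exits
$$E=\{B\in\mathcal B:\ sB\notin\mathcal B\text{ for some }s\in S\}$$
is finite. As $\mathcal B$ is countable, we can choose a strictly positive $\varphi\in\ell^2(\mathcal B)$ with $\varphi\ge1$ on $E$.

For $B\in\mathcal B$, let $\tau_B\in\{1,2,\dots,\infty\}$ be the first time $n$ at which $g_nB\notin\mathcal B$, and put
$$Z_B=\sum_{0\le n<\tau_B}\varphi(g_nB).$$
We claim that $Z_B\ge1$ whenever the walk does not shrink $B$. If $\tau_B<\infty$, then $g_{\tau_B-1}B\in E$, so the last term is at least $1$. If $\tau_B=\infty$, then the $g_nB$ are balls whose diameters do not tend to $0$. By (B1), one ball occurs infinitely often among them, so $Z_B=\infty$. This proves the claim, and hence
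$$q(B):=\mathbb P\big((g_n)\text{ does not shrink }B\big)\le\mathbb E Z_B .$$

Define an operator $P$ on $\ell^2(\mathcal B)$ by extending a function by zero to $\mathcal C$, applying $M$, and restricting to $\mathcal B$. Lemma 1 gives $\|P\|\le1-\delta$. Expanding $P^n$ as an average over words of length $n$ gives
$$(P^n\varphi)(B)=\mathbb E\big[\varphi(g_nB)\,\mathbf 1_{n<\tau_B}\big].$$
Thus $q\le\sum_{n\ge0}P^n\varphi$ pointwise, and so $\|q\|\le\|\varphi\|/\delta$.

By independence, the expected number of balls in $\mathcal B$ shrunk by neither walk is
$$\sum_{B\in\mathcal B}q(B)^2<\infty .$$
So almost surely there are only finitely many such balls. Each has positive diameter, because every sequence shrinks a singleton. Take $\varepsilon\in(0,\delta)$ smaller than all these diameters. ∎

### Step 3. Ping-pong

Fix two sequences $(g_n)$ and $(g'_n)$ satisfying the conclusion of Lemma 2. By (B1),
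$$X=K\cup K',$$
where $K$ is a finite union of balls shrunk by $(g_n)$, and $K'$ is a finite union of balls shrunk by $(g'_n)$.

Pass to a subsequence along which the images of each of these balls, under the corresponding sequence, converge to a point. We obtain finite sets $A,A'\subseteq X$ such that every neighbourhood of $A$ contains $g_nK$ for all large $n$, and every neighbourhood of $A'$ contains $g'_nK'$ for all large $n$.

Using (2), choose successively $a_1,a_2,b_1,b_2\in H$ so that the finite sets $a_1A,\ a_2A,\ b_1A',\ b_2A'$ are pairwise disjoint. Let $V_1,V_2,U_1,U_2$ be pairwise disjoint open neighbourhoods of these sets, in that order. Fix $n$ so large that
$$a_ig_nK\subseteq V_i\quad\text{and}\quad b_ig'_nK'\subseteq U_i\qquad(i=1,2),$$
and put $h_i=a_ig_n\,(b_ig'_n)^{-1}\in H$.

If $x\notin U_i$, then $(b_ig'_n)^{-1}x$ lies outside $K'$. It therefore lies in $K$, so $h_ix\in V_i$. Thus $h_1,h_2$ form a ping-pong pair, and Theorem A is proved. ∎

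**Remark.** The tree entered only through (B1) and (B2). The same proof applies to any group of homeomorphisms of a nonempty compact metric space that has a countable family of nonempty subsets with these two properties. The subsets need not be open or nested.

## 3. Complements

### Finite orbits and equicontinuity

Order the children of each vertex, and order $X$ lexicographically. Let $V_T\le\operatorname{AAut}(T)$ be the subgroup of locally order-preserving elements. Together with Theorem A, the next proposition recovers the second theorem of [GV1] and the equicontinuity statement remarked on there.

**Proposition B.** *Let $H\le\operatorname{AAut}(T)$ be finitely generated and preserve a probability measure $\mu$. Then $H$ acts equicontinuously on some nonempty closed invariant set. If $H\le V_T$, then $H$ has a finite orbit.*

*Proof.* An atom of $\mu$ has a finite orbit, which gives both conclusions. So assume that $\mu$ has no atoms.

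For $c>0$, the set of vertices $v$ with $\mu(X_v)\ge c$ is closed under taking parents and contains no infinite path. It is therefore finite, by König's lemma. Since each level has a ball of positive measure, there are balls of arbitrarily small positive measure.

Fix a finite symmetric generating set of $H$. With finitely many exceptions, every ball is mapped by every generator homothetically onto a ball, preserving the order if $H\le V_T$. Choose $c>0$ that is the measure of some ball but of no exceptional ball. The balls of measure $c$ form a finite nonempty family $\mathcal F$, and none of them is a singleton.

Every generator, and hence every element of $H$, maps each member of $\mathcal F$ homothetically onto a member of $\mathcal F$. The ratios belong to the finite set
$$\{\operatorname{diam}B'/\operatorname{diam}B:\ B,B'\in\mathcal F\}.$$
So $H$ acts equicontinuously on the invariant clopen set $\bigcup\mathcal F$. If $H\le V_T$, these homotheties preserve the order, and $\{\min B:B\in\mathcal F\}$ is a finite invariant set. ∎

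### Random pairs play ping-pong

Results of the following kind are known, with exponential rates, for linear groups [Ao] and for groups acting on the circle [GV2, Ch]. We claim no rate here.

**Theorem C.** *Let $S\subseteq\operatorname{AAut}(T)$ be a finite symmetric set that contains the identity and has no common invariant probability measure. Then two independent uniformly random words of length $n$ in $S$ form a ping-pong pair with probability tending to $1$ as $n\to\infty$.*

*Proof.* We first show that for every $\theta>0$ there are $\varepsilon>0$ and $k$ such that
$$\mathbb P\big(d(g_nx,y)\le2\varepsilon\big)\le\theta\qquad(x,y\in X,\ n\ge k).\tag{3}$$
Choose $k$ with $(1-\delta)^k<\theta$. Suppose that, for every $i$, (3) fails with $n=k$ and $\varepsilon=1/i$ at some points $x_i,y_i$. Pass to a subsequence along which $x_i\to x$, $y_i\to y$, and the set of words $w$ of length $k$ with $d(wx_i,y_i)\le2/i$ is constant. All these words send $x$ to $y$, which contradicts (1). So (3) holds for $n=k$ and some $\varepsilon$. For $n>k$, condition on $g_{n-k}$.

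Now take four independent walks. Let $\gamma_j$ be the position of the $j$-th walk at time $\lfloor n/2\rfloor$ if $j$ is odd, and at time $\lceil n/2\rceil$ if $j$ is even. Since $S$ is symmetric, $\gamma_1\gamma_2^{-1}$ and $\gamma_3\gamma_4^{-1}$ are distributed as two independent random words of length $n$.

Fix $\eta>0$. Let $K_j$ be the union of the balls of level $m$ shrunk by the $j$-th walk. By Lemma 2, we can fix $m$ so that, with probability at least $1-\eta$,
$$K_1\cup K_2=K_3\cup K_4=X.$$
Let $A$ consist of one point from each ball of level $m$, and take $\varepsilon$ from (3) with $\theta=\eta/(6|A|^2)$. For all large $n$, each of the following events has probability at least $1-\eta$:

- the four sets $\gamma_jA$ are at mutual distance greater than $2\varepsilon$, by (3), independence and a union bound;
- for every $j$, the set $\gamma_jK_j$ lies within distance $\varepsilon$ of $\gamma_jA$, by the definition of $K_j$.

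With probability at least $1-3\eta$, all three events occur. The four clopen sets $\gamma_jK_j$ are then pairwise disjoint, and
$$\gamma_1\gamma_2^{-1}(X\setminus\gamma_2K_2)\subseteq\gamma_1K_1,\qquad\gamma_3\gamma_4^{-1}(X\setminus\gamma_4K_4)\subseteq\gamma_3K_3 .$$
Since $\eta$ was arbitrary, the theorem follows. ∎
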